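\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\bbR}{\mathbb R}
\newcommand{\omg}{\omega}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of global regularity for some axisymmetric Euler flows in $\bbR^{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two global regularity theorems of Choi, Jeong and Lim for swirl-free axisymmetric Euler flows. Both follow from the inequality $r^{d-2}|u|^2\lesssim\nrm{\omg}_{L^1}\nrm{\omg}_{L^\infty}$, which we obtain by counting disjoint rotated copies of a ball. The axisymmetric Biot--Savart kernel is never computed. For vorticity of one sign, the argument works in every dimension.
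\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{2020 AMS Mathematics Subject Classification:} 35Q31, 76B03, 76B47}
\footnotetext{\emph{Key words:} Euler equations; axial symmetry; global regularity; weighted velocity estimate.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}

\subsection{Axisymmetric Euler equations without swirl}

Let $d\ge3$, and for $x\in\bbR^d$ write $r=r(x)=(x_1^2+\dots+x_{d-1}^2)^{1/2}$ and $z=x_d$. A solution of the incompressible Euler equations
\begin{equation}\label{eq:euler}
\rd_tu+(u\cdot\nb)u+\nb p=0,\qquad \nb\cdot u=0
\end{equation}
is called \emph{axisymmetric without swirl} if $u=u^r(t,r,z)e^r+u^z(t,r,z)e^z$. Its scalar vorticity is $\omg:=\rd_zu^r-\rd_ru^z$, and the \emph{relative} vorticity $\xi:=r^{-(d-2)}\omg$ is carried by the fluid:
\begin{equation}\label{eq:transport}
\rd_t\xi+u\cdot\nb\xi=0.
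\end{equation}
Thus $|\omg|$ can grow only on particles that move away from the axis. All norms below are taken over $\bbR^d$, and we set $\nrm{f}_{L^1\cap L^\infty}:=\nrm{f}_{L^1}+\nrm{f}_{L^\infty}$. The constant $C$, and the constant implicit in $\lesssim$, depend only on $d$.

\subsection{Main results}

Throughout, $u_0\in H^s(\bbR^d)$ with $s>1+d/2$ is divergence free and axisymmetric without swirl. In particular $\omg_0$ is bounded. As in \cite{CJL}, we use the classical local theory \cite{BKM,KP}: there is a unique maximal solution $u\in C([0,T^*);H^s)$ of \eqref{eq:euler}, it has the symmetry of $u_0$, and it obeys the Beale--Kato--Majda (BKM) criterion
\begin{equation}\label{eq:BKM}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\nrm{\omg(t)}_{L^\infty}\,dt=\infty.
\end{equation}

\begin{thm}\label{thm:1}
Let $d=4$, and suppose that $\xi_0=r^{-2}\omg_0\in L^1\cap L^\infty$ and $\omg_0\in L^1$. Then $T^*=\infty$ and
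\[
\nrm{\omg(t)}_{L^1\cap L^\infty}\le\nrm{\omg_0}_{L^1\cap L^\infty}\exp\big(C\nrm{\xi_0}_{L^1\cap L^\infty}\,t\big),\qquad t\ge0.
\]
\end{thm}

\begin{thm}\label{thm:2}
Let $d\ge3$, and suppose that $\omg_0$ has compact support and does not change sign, and that $\xi_0=r^{-(d-2)}\omg_0\in L^\infty$. Then $T^*=\infty$, and for some $A>0$ depending on $d$ and the initial data,
\[
\nrm{\omg(t)}_{L^\infty}\le A(1+t)^{d-2},\qquad t\ge0.
\]
\end{thm}

\begin{rmk}
These statements contain Theorems 1.1 and 1.2 of Choi--Jeong--Lim \cite{CJL}. The first of those assumes $r^2\omg_0\in L^1$ in place of $\omg_0\in L^1$, which is a stronger hypothesis because $2|\omg_0|\le r^{-2}|\omg_0|+r^2|\omg_0|$. The second is restricted to $d\le7$. Its bounds are $(1+t)^{4(d-2)/(7-d)}$ for $d=4,5,6$ and exponential for $d=7$, and each of them dominates $(1+t)^{d-2}$ up to a constant.
\end{rmk}

\subsection{Discussion}

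\noindent\textbf{Earlier proofs in 4D}. The proof in \cite{CJL} rests on the estimate
\[
\nrm{u^r}_{L^\infty}\lesssim\nrm{r^{d-2}\omg}_{L^1}^{1/4}\nrm{\xi}_{L^1}^{1/4}\nrm{\xi}_{L^\infty}^{1/2},
\]
modeled on one of Feng--\v{S}ver\'ak \cite{FS} in $\bbR^3$. It is derived by writing the stream function as an integral over the $(r,z)$ half-plane, studying the angular integral in its kernel at both ends of its range, rescaling, and splitting the half-plane into regions. A further lemma then controls the moment $\nrm{r^2\omg}_{L^1}$. Global regularity in 4D was also derived by Miller--Tsai \cite{MT}.

The shortest earlier proof that we know is due to Miller \cite{Mi}. In the spirit of Danchin's work in $\bbR^3$ \cite{Da}, he shows that $\nrm{u^r/r}_{L^\infty}\lesssim\nrm{\xi}_{L^{2,1}}$. He too starts from the half-plane kernel. He uses a cancellation in the angular integral, estimates the level sets of the resulting majorant, and concludes by duality of Lorentz spaces.

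\medskip

\noindent\textbf{Higher dimensions}. For one-signed vorticity, Lim \cite{Lim} removed the restriction $d\le7$ by combining the kernel bounds of \cite{CJL} with a confinement argument. Without a sign condition, Lim--Jeong \cite{LJ} used the kinetic energy to treat compactly supported vorticity with bounded $\xi_0$ for $d\le6$. Shao--Wei--Zhang \cite{SWZ} allowed unbounded $\xi_0$ in these dimensions; see the account in \cite{Mi}. These works, like \cite{Mi}, go beyond Theorems \ref{thm:1} and \ref{thm:2} in their hypotheses or their growth rates. Our contribution is the simplicity of the proof.

\medskip

\noindent\textbf{The present argument}. We do not pass to the half-plane. From the Biot--Savart law in $\bbR^d$ we keep only the size $|x-y|^{1-d}$ of the kernel, and no cancellation is needed. Symmetry enters the velocity estimate through one observation: a ball of radius $\rho$ centered at distance $r$ from the axis has at least a constant times $(r/\rho)^{d-2}$ disjoint rotated copies, and these all carry the same amount of vorticity. This gives
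\[
r^{\frac{d-2}{2}}|u|\lesssim\nrm{\omg}_{L^1}^{1/2}\nrm{\omg}_{L^\infty}^{1/2}.
\]
When $d=4$, the left side is $r|u|$ and the vorticity equation reads $(\rd_t+u\cdot\nb)\omg=2(ru^r)\xi$, so Gr\"onwall's inequality applies at once. When $\omg$ has one sign, $\nrm{\omg}_{L^1}$ stays bounded, and the same inequality shows that the support spreads radially at most linearly in time.

\medskip

\noindent\textbf{Sources of the ideas}. The closest estimate that we know is the three-dimensional bound $\nrm{u}_{L^\infty}\lesssim\nrm{\omg}_{L^1}^{1/2}\nrm{\omg/r}_{L^\infty}^{1/2}$ of Gallay--\v{S}ver\'ak \cite{GS}, which sharpens \cite{FS}. Pointwise bounds on $u^r$ that decay in $r$ appear in \cite{Lim}. Counting disjoint rotated balls is a standard device in compactness theorems for symmetric Sobolev functions \cite{Lions,Wi}, and balancing two bounds on the mass of balls inside a Riesz potential goes back to Hedberg \cite{He}. The use of the impulse and of the radius of the support in Theorem \ref{thm:2} follows \cite{CJL}.

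\section{Proofs}

\subsection{Biot--Savart law and flow map}

For a field that is axisymmetric without swirl, the matrix $\Omega_{ij}:=\rd_ju_i-\rd_iu_j$ equals $\omg\,(e^r\otimes e^z-e^z\otimes e^r)$. Since $\nb\cdot u=0$, we have $\Delta u_i=\sum_j\rd_j\Omega_{ij}$. For $u\in H^s$ this gives the usual Biot--Savart law $u_i=\sum_j\rd_j\Gamma*\Omega_{ij}$, where $\Gamma$ is the fundamental solution of $\Delta$ in $\bbR^d$. Hence
\begin{equation}\label{eq:BS}
|u(x)|\lesssim\int_{\bbR^d}\frac{|\omg(y)|}{|x-y|^{d-1}}\,dy.
\end{equation}

On compact subintervals of $[0,T^*)$, both $u$ and $\nb u$ are bounded by Sobolev embedding. So $u$ generates a volume preserving flow $\Phi_t$, which leaves the axis invariant. Let $r_t(a):=r(\Phi_t(a))$. For $a$ off the axis, \eqref{eq:transport} gives
\begin{equation}\label{eq:flow}
\omg(t,\Phi_t(a))=\xi_0(a)\,r_t(a)^{d-2},\qquad \frac{d}{dt}r_t(a)=u^r(t,\Phi_t(a)).
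\end{equation}
In particular, the sign of $\omg$ and the $L^p$ norms of $\xi$ are preserved.

\subsection{Key estimate for $u$}

In this subsection time is fixed, and we assume that $\omg\in L^1\cap L^\infty$.

\begin{prop}\label{prop:key}
We have
\begin{equation}\label{eq:key}
\nrm{r^{\frac{d-2}{2}}u}_{L^\infty}\lesssim\nrm{\omg}_{L^1}^{1/2}\nrm{\omg}_{L^\infty}^{1/2}.
\end{equation}
\end{prop}

The proposition follows from a bound on the amount of vorticity in a ball.

\begin{lem}\label{lem:ball}
If $r=r(x)>0$, then for every $\rho>0$,
\[
m(\rho):=\int_{B(x,\rho)}|\omg(y)|\,dy\lesssim\Big(\frac{\rho}{r}\Big)^{d-2}\nrm{\omg}_{L^1}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $x$ with $r=r(x)>0$. Insert $|x-y|^{1-d}=(d-1)\int_{|x-y|}^\infty\rho^{-d}\,d\rho$ into \eqref{eq:BS} and exchange the integrals. The trivial bound $m(\rho)\lesssim\rho^d\nrm{\omg}_{L^\infty}$ and Lemma \ref{lem:ball} then give
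\[
|u(x)|\lesssim\int_0^\infty\frac{m(\rho)}{\rho^d}\,d\rho
\lesssim\int_0^\infty\min\Big\{\nrm{\omg}_{L^\infty},\,\frac{\nrm{\omg}_{L^1}}{r^{d-2}\rho^2}\Big\}\,d\rho
=2\Big(\frac{\nrm{\omg}_{L^1}\nrm{\omg}_{L^\infty}}{r^{d-2}}\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Put $L=r/(2\rho\sqrt d)$ and consider the points
\[
x^{(k)}=\Big(2\rho k,\ \sqrt{r^2-4\rho^2|k|^2},\ x_d\Big)\in\bbR^{d-2}\times\bbR\times\bbR,\qquad k\in\mathbb Z^{d-2}\cap[0,L]^{d-2}.
\]
There are $(\lfloor L\rfloor+1)^{d-2}\ge L^{d-2}$ of them, and their mutual distances are at least $2\rho$. Each is a rotation of $x$ about the axis. So the open balls $B(x^{(k)},\rho)$ are disjoint, and the integral of $|\omg|$ over each of them is $m(\rho)$. Therefore $L^{d-2}m(\rho)\le\nrm{\omg}_{L^1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
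Let $N(t):=\nrm{\omg(t)}_{L^1\cap L^\infty}=\nrm{\omg(t)\circ\Phi_t}_{L^1\cap L^\infty}$. This is locally bounded on $[0,T^*)$, since \eqref{eq:flow} gives $|\omg(t)\circ\Phi_t|\le2|\omg_0|+2|\xi_0|\big(\int_0^t\nrm{u(\tau)}_{L^\infty}d\tau\big)^2$.

For $d=4$, Proposition \ref{prop:key} yields $\nrm{ru^r(t)}_{L^\infty}\lesssim N(t)$. Hence, by \eqref{eq:flow},
\[
|\omg(t,\Phi_t(a))|=\Big|\omg_0(a)+2\xi_0(a)\int_0^t(ru^r)(\tau,\Phi_\tau(a))\,d\tau\Big|
\le|\omg_0(a)|+C|\xi_0(a)|\int_0^tN(\tau)\,d\tau.
\]
Taking the $L^1\cap L^\infty$ norm in $a$, we find
\[
N(t)\le N(0)+C\nrm{\xi_0}_{L^1\cap L^\infty}\int_0^tN(\tau)\,d\tau.
\]
Gr\"onwall's inequality gives the stated bound on $[0,T^*)$, and then $T^*=\infty$ by \eqref{eq:BKM}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We may assume $\omg_0\not\equiv0$. Put $M:=\nrm{\xi_0}_{L^\infty}$ and $K:=\nrm{\xi_0}_{L^1}+\nrm{r\omg_0}_{L^1}$, which are finite.

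We first recall why the impulse $\int r\omg\,dx$ is conserved. The last component of $\Omega u=(u\cdot\nb)u-\frac12\nb|u|^2$ is $-\omg u^r$. Thus $\omg u^r=\nb\cdot(\frac12|u|^2e^z-u^zu)$, which has integral zero because $u\in H^1$. Since $\xi_0$ is bounded and compactly supported, \eqref{eq:flow} gives
\[
\frac{d}{dt}\int r\omg\,dx=\frac{d}{dt}\int\xi_0(a)\,r_t(a)^{d-1}\,da=(d-1)\int\omg u^r\,dx=0.
\]
As $\omg$ has one sign, $\nrm{r\omg(t)}_{L^1}$ is constant. From $r^{d-2}\le1+r^{d-1}$ we get $|\omg|\le|\xi|+r|\omg|$, and so $\nrm{\omg(t)}_{L^1}\le K$.

Now fix $t<T^*$ and let
\[
S(t):=\sup\{r_\tau(a):\ 0\le\tau\le t,\ a\in\supp\omg_0\},
\]
so that $0<S(0)\le S(t)<\infty$. By \eqref{eq:flow}, $\nrm{\omg(\tau)}_{L^\infty}\le MS(t)^{d-2}$ for $\tau\le t$. For such $\tau$, Proposition \ref{prop:key} gives
\[
\frac{d}{d\tau}\,r_\tau(a)^{\frac d2}=\frac d2\big(r^{\frac{d-2}{2}}u^r\big)(\tau,\Phi_\tau(a))\le C\sqrt{KM}\,S(t)^{\frac d2-1}.
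\]
Integrating in $\tau$ and taking the supremum, we obtain $S(t)^{d/2}\le S(0)^{d/2}+C\sqrt{KM}\,t\,S(t)^{d/2-1}$. Division by $S(t)^{d/2-1}$ gives $S(t)\le S(0)+C\sqrt{KM}\,t$. Therefore
\[
\nrm{\omg(t)}_{L^\infty}\le M\big(S(0)+C\sqrt{KM}\,t\big)^{d-2},
\]
and $T^*=\infty$ by \eqref{eq:BKM}.
\end{proof}

\end{document}
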